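# A short algebraic proof of the Aparicio-Monforte–Compoint–Weil criterion for reduced forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear differential system $Y'=AY$ is in reduced form if $A$ lies in the Lie algebra of its differential Galois group. Aparicio-Monforte, Compoint and Weil proved that this holds if and only if all semi-invariants of the system have constant coefficients. Their proof uses Seidenberg's embedding theorem, Chevalley's theorem, the Galois correspondence and Wei–Norman decompositions. We give a proof of about a page that needs none of these. Beyond the definitions of Picard–Vessiot theory, it uses only linear algebra and the Nullstellensatz.

## 1. Introduction

Let $k$ be a differential field of characteristic zero whose field of constants $C$ is algebraically closed, and let $A\in M_n(k)$. The terms below are defined in Section 2.

**Theorem.** *The following are equivalent.*

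* **(a)** *The system $Y'=AY$ is in reduced form.*
* **(b)** *Every semi-invariant of the system, in every tensor construction, has constant coefficients.*
* **(c)** *The ideal of algebraic relations over $k$ among the entries of a fundamental matrix is generated by polynomials with coefficients in $C$.*

### Previous work

The equivalence (a) ⇔ (b) is the main theorem of Aparicio-Monforte, Compoint and Weil [ACW, Theorem 1]. They prove it when $k$ is a finitely generated differential extension of $\overline{\mathbb Q}$.

Barkatou, Cluzeau, Di Vizio and Weil [BCDW, Theorem 3.2] state it for general $k$ and extend it from lines to submodules of any rank. For (a) ⇔ (b) itself they cite [ACW]. A related recent argument for difference equations [F2, §2] again goes through Chevalley's theorem. To my knowledge, the original proof is the only one in the literature.

### What is new

The contribution is the proof. It covers every $k$ as above and every Galois group. It replaces the ingredients of [ACW] as follows.

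| Task | In [ACW] | Here |
|---|---|---|
| Relate the basis of solutions to the coordinates of the system | Seidenberg's embedding into meromorphic functions, then Cauchy's theorem (§3.3) | A dimension count in one direction, the Nullstellensatz in the other |
| Recover the Galois group | Chevalley's theorem and the Galois correspondence (§§3.2, 3.4) | Minors of an echelon basis, and the maximality of the ideal of relations |
| Show that $A$ lies in the Lie algebra | The Lie algebra of a line stabilizer, and two lemmas on Wei–Norman decompositions (§§2.3, 3.2, 4) | Differentiate an equation of the group and evaluate at the identity |

All the arguments in the last column are written out below; only the Nullstellensatz is quoted. The Kolchin–Kovacic reduction theorem, the torsor theorem and Tannakian duality are not used either. Section 4 deduces the two criteria of [ACW] for reductive groups, without the theorem of Compoint used there.

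Some of the ideas are classical. Passing from a subspace to its top exterior power is Plücker's device. It underlies Chevalley's theorem and is applied to differential submodules in [BCDW]. Spaces of relations of bounded degree appear in Hrushovski's algorithm; see [F1]. Condition (c) is close in spirit to Kolchin's [PS, Proposition 1.31], and I include it as the natural intermediate step, not as a new result.

## 2. Definitions

### Picard–Vessiot theory

Let $K$ be a Picard–Vessiot field of the system. Let $U\in GL_n(K)$ be a fundamental matrix, so $U'=AU$. Thus $K$ is the fraction field of $k[U,1/\det U]$, this ring has no differential ideals except $0$ and itself, and the constants of $K$ are $C$ [PS, §1.3]. The fundamental matrices are the $Uc$ with $c\in GL_n(C)$, and they all generate the same ring.

Let $X=(x_{ij})$ be a matrix of indeterminates. Extend the derivation of $k$ to a derivation $D$ of $k[X,1/\det X]$ by $DX=AX$, so that $P(U)'=(DP)(U)$. The *ideal of relations*
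$$I_U=\{P\in k[X,1/\det X] : P(U)=0\}$$
is then maximal among proper $D$-stable ideals. Since
$$P\in I_{Uc}\iff P(Xc)\in I_U, \tag{1}$$
condition (c) does not depend on $U$.

The *Galois group* $G=G_U$ consists of those $g\in GL_n(C)$ for which $U\mapsto Ug$ defines a differential $k$-automorphism $\sigma_g$ of $K$. Equivalently,
$$G=\{g\in GL_n(C): I_{Ug}=I_U\}.$$
Its *Lie algebra* $\mathfrak g$ is its tangent space at the identity matrix $1$.

The system is *in reduced form* if $A\in\mathfrak g\otimes_C\bar k$ for some choice of $U$. The tangent space is defined by linear equations over $C$. So this condition is the same as $A\in\mathfrak g\otimes_C k$, and it means
$$\sum_{i,j}a_{ij}\,\frac{\partial P}{\partial x_{ij}}(1)=0\quad\text{for all }P\in C[X]\text{ vanishing on }G. \tag{2}$$

### Semi-invariants

A *construction* is a representation $\rho:GL_n\to GL_N$ obtained from $V=C^n$ by direct sums, tensor products, duals, symmetric powers and exterior powers, written in its standard basis. The trivial representation $\Lambda^nV\otimes(\Lambda^nV)^*$ is one of them. Given $\rho$, put
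$$B=d\rho(A),\qquad \Phi=\rho(U),\qquad \nabla w=w'-Bw .$$
In [ACW], $B$ and $\Phi$ are written $\mathfrak{const}(A)$ and $\mathrm{Const}(U)$. The chain rule gives $\Phi'=B\Phi$. Hence the solutions of $\nabla\varphi=0$ in $K^N$ are the vectors $\Phi v$ with $v\in C^N$, and
$$\sigma_g(\Phi v)=\Phi\rho(g)v .$$

An *invariant* is a solution in $k^N$. A *semi-invariant* is a solution $\varphi=hw$ with $w\in k^N$, $h\in K^\times$ and $h'/h\in k$. It has *constant coefficients* if it can be written in this way with $w\in C^N$. Equivalently, the ratios of its nonzero coordinates lie in $C$.

## 3. Proof of the theorem

**Lemma.** *Let $0\ne w\in k^N$ satisfy $\nabla w=-fw$ with $f\in k$. Then there is $h\in K^\times$ with $h'=fh$, and for any such $h$ the vector $hw$ is a semi-invariant.*

*Proof.* We have $(\Phi^{-1}w)'=\Phi^{-1}\nabla w=-f\,\Phi^{-1}w$. So we may take for $h$ the reciprocal of a nonzero entry of $\Phi^{-1}w$. Finally, $\nabla(hw)=h'w-hfw=0$. ∎

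### (a) ⇒ (b): count dimensions

Choose $U$ with $A\in\mathfrak g\otimes k$, and fix a construction $\rho$. Let $W_1,\dots,W_r\subset C^N$ be the nonzero common eigenspaces of $\rho(G)$, one for each character that occurs. Their sum is direct.

If $hw$ is a semi-invariant, then $\sigma_g$ multiplies it by $\sigma_g(h)/h$. This is a constant, because $h$ and $\sigma_g(h)$ have the same logarithmic derivative. So every nonzero semi-invariant $hw$ lies in some $\Phi W_j$, and $j$ depends only on $h$.

The matrices that act on $W_i$ as a scalar form a linear space. This space contains $\rho(G)$, hence also $d\rho(\mathfrak g)$. Therefore $B$ acts on $W_i$ as a scalar $f_i\in k$, that is, $\nabla w=-f_iw$ for all $w\in W_i$. By the Lemma, there is $h_i\in K^\times$ such that $h_iW_i$ consists of semi-invariants.

Each $h_iW_i$ thus lies in a single $\Phi W_j$, and
$$h_1W_1\oplus\dots\oplus h_rW_r\ \subset\ \Phi W_1\oplus\dots\oplus\Phi W_r .$$
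The sum on the left is direct because the $W_i$ remain independent over $K$. The two sides have the same dimension over $C$, so they are equal.

Consequently each of the $r$ summands on the right contains at least one of the $r$ summands on the left. It therefore contains exactly one, and equals it. So every nonzero semi-invariant lies in some $h_iW_i$, and has constant coefficients. ∎

### (b) ⇒ (c): take minors

Fix $d$, and let $GL_n$ act on the polynomials in $X$ of degree at most $d$ by $\rho(g)P=P(g^{-1}X)$. This is the construction $\bigoplus_{m\le d}\mathrm{Sym}^m\big((V^*)^{\oplus n}\big)$. Here
$$BP=-\sum_{i,j}(AX)_{ij}\,\frac{\partial P}{\partial x_{ij}} .$$
So, when a polynomial is identified with its column of coefficients in $k^N$, we have $\nabla=D$. In particular, the space $J$ of polynomials of degree at most $d$ in $I_U$ is stable under $\nabla$.

Suppose $J\neq0$. Choose a $k$-basis $p_1,\dots,p_s$ of $J$ in reduced echelon form, so that $s$ rows of the matrix $M=(p_1|\cdots|p_s)$ form an identity block. Put $w=p_1\wedge\dots\wedge p_s$. In the construction $\Lambda^s\rho$,
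$$\nabla w=\sum_i p_1\wedge\dots\wedge\nabla p_i\wedge\dots\wedge p_s\ \in\ kw .$$
By the Lemma and (b), the ratios of the nonzero coordinates of $w$ lie in $C$.

These coordinates are the $s\times s$ minors of $M$. One of them is $1$, so they all lie in $C$. Every entry of $M$ outside the identity block is such a minor up to sign. Hence $p_1,\dots,p_s\in C[X]$. As $d$ varies, these polynomials generate $I_U$. ∎

### (c) ⇒ (a): evaluate at the identity

Let $Z_U$ be the set of zeros of $I_U$ in $GL_n(C)$. By (c) and the Nullstellensatz, a polynomial of $C[X]$ that vanishes on $Z_U$ has a power in $I_U$. Since $K$ is a field, this gives, for every $U$,
$$P\in C[X]\text{ vanishes on }Z_U\ \Longrightarrow\ P\in I_U. \tag{3}$$
Taking $P=1$ shows that $Z_U$ is nonempty. By (1) we have $Z_{Uc}=Z_Uc$, so we may choose $U$ with $1\in Z_U$.

We claim that $Z_U\subset G$. Any $g\in Z_U$ also lies in $Z_Ug=Z_{Ug}$, so it is a common zero of $I_U$ and $I_{Ug}$. The $D$-stable ideal $I_U+I_{Ug}$ is therefore proper. By maximality $I_U=I_{Ug}$, that is, $g\in G$.

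Now let $P\in C[X]$ vanish on $G$. By (3), $P\in I_U$, and so $DP\in I_U$. Since $1\in Z_U$,
$$0=(DP)(1)=\sum_{i,j}a_{ij}\,\frac{\partial P}{\partial x_{ij}}(1).$$
This is (2), and the theorem is proved. ∎

**Remark (the choice of basis).** The proof in [ACW] represents $G$ by means of a power series fundamental matrix $\hat U$ with $\hat U(z_0)=1$. The theorem also holds if "reduced" is taken to refer to this particular matrix. Indeed, our proof of (a) ⇒ (b) works for any $U$ with $A\in\mathfrak g\otimes k$. Conversely, evaluating the constant generators of $I_{\hat U}$ at $z_0$ gives $1\in Z_{\hat U}$. So $\hat U$ is an admissible choice in the proof of (c) ⇒ (a).

## 4. The reductive case

The two other criteria of [ACW], Proposition 27 and Theorem 2, follow quickly. In this section only, we use two further standard facts:

* the elements of $K$ fixed by $G$ are those of $k$ [PS, Theorem 1.27];
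* in characteristic zero, every rational representation of a reductive group is completely reducible.

**Corollary.** *Suppose that $G$ is reductive.*

1. *The system is in reduced form if and only if every invariant, in every construction, has coordinates in $C$.*
2. *If moreover $G\subset SL_n(C)$, it suffices to test the constructions $\mathrm{Sym}^m(V^{\oplus n})$, $m\ge0$.*

*Proof of 1.* Suppose that the system is reduced, and let $\varphi$ be an invariant of $\rho$. Then $(1,\varphi)$ is a semi-invariant of the direct sum of the trivial representation and $\rho$. By (b), $\varphi\in C^N$.

Conversely, suppose that all invariants are constant, and let $\varphi=\Phi v$ be a nonzero semi-invariant. The line $Cv$ is $G$-stable, so there is a projector $\pi$ of $C^N$ onto $Cv$ that commutes with $\rho(G)$. The matrix $\Pi=\Phi\pi\Phi^{-1}$ is fixed by $G$, so its entries lie in $k$. It satisfies $\Pi'=B\Pi-\Pi B$. It is therefore an invariant of $\rho\otimes\rho^*$, and hence constant. Its columns span $K\varphi$, so (b) holds.

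*Proof of 2.* Let $T$ be an $n\times n$ matrix of indeterminates. Identify $\bigoplus_m\mathrm{Sym}^m(V^{\oplus n})$ with $C[T]$, where $g$ acts by $Q\mapsto Q(Tg)$. The solutions are then the polynomials $Q(TU)$ with $Q\in C[T]$. Applied degree by degree, the hypothesis says that *if $Q(TU)$ has coefficients in $k$, then it has coefficients in $C$.*

Since $G\subset SL_n(C)$, the element $\det U$ is fixed by $G$ and lies in $k$. Taking $Q=\det T$ gives $\det U\in C$.

Now let $\varphi=\rho(U)v$ be an invariant of any construction. Choose $e$ such that $(\det T)^e\rho(T)$ has polynomial entries, and put $Q(T)=(\det T)^e\rho(T)v$. The entries of
$$Q(TU)=(\det U)^e(\det T)^e\rho(T)\varphi$$
have coefficients in $k$, hence in $C$. Setting $T=1$ gives $\varphi\in C^N$, and part 1 applies. ∎
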